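\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\vol}{\,dx\wedge dy\wedge dz}
\newcommand{\RT}{\mathfrak R}

\begin{document}

\title[Nonlinear Riemann problem without twistors]{Nonlinear wave equation and nonlinear Riemann problem without the twistor transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{section}{-1}

\begin{abstract}
Zakharevich proved that a nonlinear Riemann problem yields, up to changes of one variable, all non-degenerate holomorphic solutions of
$Aw_xw_{yz}+Bw_yw_{xz}+Cw_zw_{xy}=0$, $A+B+C=0$. His proof passes through the twistor transform of a Veronese web and Kodaira--Spencer theory.

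We give a short direct proof. One elementary lemma on the linear Riemann problem gives uniqueness, existence (with the implicit function theorem), and the equation itself. The converse is the Frobenius theorem with a parameter. We also include a proof of his theorem on B\"acklund--Darboux transformations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $p=(x,y,z)$. Functions of $p$ are considered near $p=0$. The differential $d$ acts on $p$ only, and $\lambda\in\mathbb P^1$ is a parameter. For $0<\varepsilon<1$ put
\begin{gather*}
K_+=\{|\lambda|\le1\},\qquad K_-=\{|\lambda|\ge1\},\\
D_+=\{|\lambda|<1/\varepsilon\},\qquad D_-=\{|\lambda|>\varepsilon\},\qquad \Omega=D_+\cap D_-;
\end{gather*}
both $K_-$ and $D_-$ contain $\infty$. If $a(\lambda)$ has no zeros on the unit circle, $\ind a$ is its winding number along this circle.

Our subject is the $(A,B,C)$-\emph{equation}
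\begin{equation}\label{pde}
E(w):=Aw_xw_{yz}+Bw_yw_{xz}+Cw_zw_{xy}=0,
\end{equation}
also called the dispersionless Hirota equation. Its coefficients are always subject to
\begin{equation}\label{abc}
ABC\ne0,\qquad A+B+C=0.
\end{equation}

\begin{definition}
A function $w$ is \emph{non-degenerate} if $w_xw_yw_z$ has no zeros. A \emph{gauge transform} of $w$ is its composition with an invertible function of one variable.
\end{definition}

We reprove the two principal results of Zakharevich's paper \cite{Z}. The first is the easier one, and holds for real $C^\infty$, real-analytic and holomorphic functions alike.

\begin{theorem}[{\cite[Theorem 0.3]{Z}}]\label{thB}
Let $(A,B,C)$ and $(\tilde A,\tilde B,\tilde C)$ satisfy \eqref{abc}, and put $\alpha=A/\tilde A$, $\beta=B/\tilde B$, $\gamma=C/\tilde C$. Consider the system
\begin{equation}\label{back}
A\tilde B\,w_xv_y=\tilde AB\,w_yv_x,\qquad A\tilde C\,w_xv_z=\tilde AC\,w_zv_x
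\end{equation}
for non-degenerate functions $w$, $v$.
\begin{enumerate}
\item It holds iff $(v_x,v_y,v_z)$ is a nowhere zero multiple of $(\alpha w_x,\beta w_y,\gamma w_z)$.
\item It is preserved by gauge transforms of $w$ and of $v$.
\item If $\alpha\ne\beta$, it implies the $(A,B,C)$-equation for $w$ and the $(\tilde A,\tilde B,\tilde C)$-equation for $v$.
\item If $\alpha\ne\beta$, then for each non-degenerate solution $w$ of \eqref{pde} it has a non-degenerate solution $v$.
\item This $v$ is unique up to a gauge transform.
\end{enumerate}
\end{theorem}

The second result, our main concern, describes all non-degenerate holomorphic solutions of \eqref{pde}. Its statement needs two definitions.

\begin{definition}\label{defR}
Let $G(\lambda,t)$ be holomorphic for $\lambda\in\Omega$, $|t|<\delta$, and injective in $t$. The \emph{nonlinear Riemann problem} for $G$ asks for functions $\tau_\pm$, holomorphic in $D_\pm$, such that
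\[
|\tau_+|<\delta\ \text{ in }D_+,\qquad \tau_-(\lambda)=G(\lambda,\tau_+(\lambda))\ \text{ in }\Omega .
\]
If it has exactly one solution, put $\RT(G)=\tau_+(0)$.
\end{definition}

Fix $0<r<1$ and distinct points $\lambda_1,\lambda_2,\lambda_3\in\mathbb P^1$ with
\begin{equation}\label{pts}
0<|\lambda_1|,|\lambda_2|<r,\qquad |\lambda_3|>1/r .
\end{equation}
Put $q_i(\lambda)=1-\lambda/\lambda_i$, $F(\lambda)=1-\lambda_3/\lambda$, and
\begin{equation}\label{coef}
A=\lambda_1(\lambda_2-\lambda_3),\qquad B=\lambda_2(\lambda_3-\lambda_1),\qquad C=\lambda_3(\lambda_1-\lambda_2).
\end{equation}
For $\lambda_3=\infty$ read $q_3=1$, $F=1/\lambda$, and $(A,B,C)=(-\lambda_1,\lambda_2,\lambda_1-\lambda_2)$.

\begin{definition}
A \emph{gluing function} is a function $g(\lambda,t)$, holomorphic near $\{|\lambda|=1\}\times\{0\}$, such that $g(\lambda,0)=0$, the derivative $g_t(\lambda,0)$ has no zeros on the unit circle, and $\ind g_t(\lambda,0)=-2$. Given $g$, put
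\[
g_p(\lambda,t)=\frac{g\bigl(\lambda,\;q_1q_2\,t+\ell_p(\lambda)\bigr)-z}{F(\lambda)};
\]
here $\ell_p$ is the polynomial of degree $\le2$ with values $0,x,y$ at $0,\lambda_1,\lambda_2$.
\end{definition}

The function $g_p$ is the function $g_{x,y,z}$ of \cite[Definition 0.6]{Z}.

\begin{theorem}[{\cite[Theorem 0.7]{Z}}]\label{thR}
\leavevmode
\begin{enumerate}
\item Let $g$ be a gluing function. If $\varepsilon$ is close to $1$ and $\delta$ is small, then $w(p)=\RT(g_p)$ is defined for small $p$. The germ of $w$ does not depend on $\varepsilon,\delta$. It is holomorphic, non-degenerate, and solves \eqref{pde} with the coefficients \eqref{coef}.
\item For any functions $\psi,\varphi_1,\varphi_2,\varphi_3$ of one variable which vanish at $0$, the function $\psi(w(\varphi_1(x),\varphi_2(y),\varphi_3(z)))$ solves the same equation.
\item Each triple satisfying \eqref{abc} is proportional to \eqref{coef} for suitable points satisfying \eqref{pts}.
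\item Let $\hat w$ be a non-degenerate holomorphic solution of \eqref{pde} with the coefficients \eqref{coef}. Let $Y(x)$ be holomorphic, $Y(0)=0$, and
\begin{equation}\label{trans}
q_2(\lambda)\,\hat w_x(0)+q_1(\lambda)\,\hat w_y(0)\,Y'(0)\ne0\quad\text{for }\lambda\in K_+;
\end{equation}
this holds, for instance, if $Y'(0)=A\hat w_x(0)/(B\hat w_y(0))$. Put $g(\lambda,t)=z(0)$, where $z(x)$ solves
\begin{equation}\label{ode}
\frac{dz}{dx}=-\frac{q_3}{\hat w_z}\Bigl(\frac{\hat w_x}{q_1}+\frac{\hat w_y\,Y'(x)}{q_2}\Bigr),\qquad z(t)=0,
\end{equation}
the derivatives of $\hat w$ being taken at $(x,Y(x),z)$. Then $g$ is a gluing function, $Y$ is invertible, and $w(p)=\RT(g_p)$ satisfies
\[
\hat w(x,y,z)=\psi\bigl(w(x,Y^{-1}(y),z)\bigr),\qquad \psi(t)=\hat w(t,Y(t),0).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The function $g$ in (4) is that of \cite[Theorem 10.1]{Z}. There the ODE is written using the cross-ratio $\mu$ of $\lambda_1,\lambda_2,\lambda_3,\lambda$. The substitution $\mu=-Aq_1/(Cq_3)$, $\mu-1=Bq_2/(Cq_3)$ turns it into \eqref{ode}.
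\end{remark}

The proof of Theorem~\ref{thR} in \cite{Z} builds a complex surface out of the leaves of a Veronese web. It recovers the web from this surface by Kodaira--Spencer theory and Grauert's semicontinuity theorem, and only then returns to the equation. The later twistor treatment of Dunajski and Kry\'nski \cite{DK} also rests on Kodaira's theorem. We know of no other complete proof.

The proof below works with just two functions $\sigma_\pm(\lambda,p)$, and needs no surface, web or cohomology. Beyond elementary function theory and ODE it uses the two theorems stated in Sections~\ref{s1} and~\ref{s3}: the Frobenius theorem and the implicit function theorem.

\begin{remark}
The ingredients have precedents. The form $\omega_\lambda$ of Section~\ref{s1}, the substitution \eqref{subst}, and the two curves of Section~\ref{s4} come from \cite{Z}. A footnote in \cite[\S12]{Z} suggests, without details, replacing deformation theory by an implicit function theorem. Factorization appears in \cite[\S16]{Z}, where it serves to differentiate a solution already known to exist. The computation of Section~\ref{s1} is essentially in \cite[\S3]{Z} and in Kruglikov and Panasyuk \cite{KP}, who also generalize Theorem~\ref{thB}.

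Differentiating a nonlinear Riemann problem and applying Liouville's theorem is the standard step of the dressing method, which goes back to Penrose \cite{P} and Takasaki \cite{T}. Bogdanov, Dryuma and Manakov \cite{BDM} and Manakov and Santini \cite{MS} use it for related equations, taking unique solvability as a hypothesis. For the Pavlov equation, with data on the real line, solvability is studied in \cite{GSW,W}. Our contribution is the complete direct proof, in which a single linear lemma replaces the geometric part of \cite{Z}.
\end{remark}

{\bf Plan}. Section~\ref{s1} writes \eqref{pde} as a Frobenius condition, and proves Theorem~\ref{thB} and parts (2), (3) of Theorem~\ref{thR}. Section~\ref{s2} contains the linear lemma. Section~\ref{s3} applies it three times to prove part (1). Section~\ref{s4} proves part (4).

\section{Integrability condition and B\"acklund--Darboux transformations}\label{s1}

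Call a nowhere zero $1$-form $\theta$ \emph{integrable} if $\theta\wedge d\theta=0$. The Frobenius theorem \cite[Ch.~X]{D} says that this holds iff locally $\theta=h\,ds$ for some functions $h,s$. If $\theta$ is holomorphic in $p$ and in a parameter $\lambda$, then locally so is $s$ (apply the theorem to the system $\theta=d\lambda=0$ in four variables). A \emph{first integral} of $\theta$ is a function $f$ with $df\wedge\theta=0$. Taking $s$ as a coordinate, one sees that the first integrals are locally the functions of $s$.

For constants $c_i$ and $\theta=c_1w_x\,dx+c_2w_y\,dy+c_3w_z\,dz$ one has
\begin{multline}\label{id}
\theta\wedge d\theta=\bigl[c_1(c_3-c_2)w_xw_{yz}+c_2(c_1-c_3)w_yw_{xz}\\
+c_3(c_2-c_1)w_zw_{xy}\bigr]\vol .
\end{multline}

\begin{proof}[Proof of Theorem~\ref{thB}]
Take $(c_1,c_2,c_3)=(\alpha,\beta,\gamma)$. System \eqref{back} says that $dv=\frac{v_x}{\alpha w_x}\,\theta$. This gives (1) and (2). It also gives (5), since any two solutions $v$ are first integrals of $\theta$ with non-zero differentials.

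Let $\alpha\ne\beta$. The vectors $(1,1,1)$ and $(\alpha,\beta,\gamma)$ are independent, and both are annihilated by $(\tilde A,\tilde B,\tilde C)$. So their cross product is
\[
(\gamma-\beta,\ \alpha-\gamma,\ \beta-\alpha)=k(\tilde A,\tilde B,\tilde C),\qquad k\ne0,
\]
and \eqref{id} becomes $\theta\wedge d\theta=kE(w)\vol$. By the Frobenius theorem, $v$ exists iff $E(w)=0$. This proves (4) and the claim about $w$ in (3). The claim about $v$ follows by symmetry.
\end{proof}

From now on all functions are holomorphic and $A,B,C$ are given by \eqref{coef}. With $\kappa_i=1/\lambda_i$,
\begin{equation}\label{kappa}
(A,B,C)=N\,(\kappa_3-\kappa_2,\ \kappa_1-\kappa_3,\ \kappa_2-\kappa_1),\qquad N\ne0;
\end{equation}
here $N=\lambda_1\lambda_2\lambda_3$, or $N=\lambda_1\lambda_2$ if $\lambda_3=\infty$. In particular,
\begin{equation}\label{lin}
Aq_1+Bq_2+Cq_3=0 .
\end{equation}
To a function $w$ attach the form
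\[
\omega_\lambda=q_2q_3\,w_x\,dx+q_1q_3\,w_y\,dy+q_1q_2\,w_z\,dz .
\]
Since $q_i-q_j=\lambda(\kappa_j-\kappa_i)$, identity \eqref{id} gives
\begin{equation}\label{frob}
\omega_\lambda\wedge d\omega_\lambda=N^{-1}\lambda\,q_1q_2q_3\,E(w)\vol .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thR}\,(2), (3)]
The substitutions $\varphi_i$ multiply each term of $E$ by $\varphi_1'\varphi_2'\varphi_3'$. Also
\[
E(\psi\circ w)=\psi'^2E(w)+\psi'\psi''(A+B+C)\,w_xw_yw_z=\psi'^2E(w).
\]
This proves (2). Given a triple $(\tilde A,\tilde B,\tilde C)$ satisfying \eqref{abc}, take $\kappa_3=r/2$, $\kappa_1=\kappa_3+s\tilde B$, $\kappa_2=\kappa_3-s\tilde A$. For large $s$ the points $\lambda_i$ are distinct and satisfy \eqref{pts}, and \eqref{kappa} equals $Ns(\tilde A,\tilde B,\tilde C)$.
\end{proof}

\section{Linear Riemann problem}\label{s2}

Let $H$, $H_+$, $H_-$ be the Banach algebras of bounded holomorphic functions on $\Omega$, $D_+$, $D_-$, with the supremum norm. By the Laurent expansion, a holomorphic function $f$ on $\Omega$ is uniquely $f_-+\lambda f_+$ with $f_\pm$ holomorphic in $D_\pm$. Each $f_\pm$ is bounded on $K_\pm$. If $f$ is bounded, subtraction shows that $f_\pm$ is bounded on the rest of $D_\pm$ too. Hence
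\begin{equation}\label{split}
H=H_-\oplus\lambda H_+ .
\end{equation}
The following lemma is classical; compare \cite{G}.

\begin{lemma}\label{lmL}
Let $a$ be holomorphic and nowhere zero in $\Omega$, and let $n=\ind a$.
\begin{enumerate}
\item One has $a=\lambda^na_-/a_+$, with $a_\pm$ holomorphic and nowhere zero in $D_\pm$, and $a_+(0)=1$.
\item If $u_\pm$ are holomorphic in $D_\pm$ and $u_-=au_+$, then $u_+=a_+P$ and $u_-=a_-\lambda^nP$ for a polynomial $P$ of degree $\le-n$. In particular, $u_\pm=0$ if $n=1$.
\item If $n=1$ and $a$ is holomorphic and nowhere zero near $\overline\Omega$, then $(u_+,u_-)\mapsto u_--au_+$ is an isomorphism $H_+\times H_-\to H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $\lambda^{-n}a$ has index $0$, so it has a logarithm $f=f_-+\lambda f_+$ in $\Omega$. Put $a_-=e^{f_-}$ and $a_+=e^{-\lambda f_+}$.

(2) The two sides of $u_+/a_+=\lambda^{-n}u_-/a_-$ define an entire function which is $O(\lambda^{-n})$ at infinity. Apply Liouville's theorem.

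(3) Applying (1) to a wider annulus, we get $a_\pm$ invertible in $H_\pm$. Now use \eqref{split} and $u_--au_+=a_-\,(u_-/a_--\lambda\,u_+/a_+)$.
\end{proof}

\section{Nonlinear Riemann problem}\label{s3}

We use the implicit function theorem in the following form \cite[Ch.~X]{D}. Let $X,X'$ be complex Banach spaces, and let $\Phi$ be a holomorphic map from a neighborhood of $0\in\mathbb C^3\times X$ to $X'$. Suppose that $\Phi(0)=0$ and that the derivative of $\Phi$ along $X$ at $0$ is an isomorphism. Then $\Phi(p,\tau(p))=0$ for a holomorphic map $\tau$ with $\tau(0)=0$.

\begin{proposition}\label{prS}
Let $g$ be a gluing function. There is exactly one pair of holomorphic germs $\sigma_\pm(\lambda,p)$ along $K_\pm\times\{0\}$ which vanish at $p=0$ and satisfy
\begin{gather}
\sigma_-=g(\lambda,\sigma_+)\quad\text{near }\{|\lambda|=1\}\times\{0\},\label{jump}\\
\sigma_+(\lambda_1,p)=x,\qquad\sigma_+(\lambda_2,p)=y,\qquad\sigma_-(\lambda_3,p)=z.\label{norm}
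\end{gather}
For $\varepsilon$ close to $1$, small $\delta$, and then small $p$, the number $\RT(g_p)$ is defined and equals $\sigma_+(0,p)$.
\end{proposition}

\begin{proof}
Take any $\varepsilon\in(r,1)$ such that $g$ is holomorphic, with $g_t\ne0$, near $\overline\Omega\times\{0\}$. The zeros of $q_1q_2$ in $D_+$ are $\lambda_1,\lambda_2$, the only zero of $F$ in $D_-$ is $\lambda_3$, and all three are simple. Therefore
\begin{equation}\label{subst}
\sigma_+=q_1q_2\,\tau_++\ell_p,\qquad \sigma_-=F\tau_-+z
\end{equation}
is a bijection between all holomorphic pairs $\tau_\pm$ and the holomorphic pairs $\sigma_\pm$ satisfying \eqref{norm}. It turns \eqref{jump} into $\tau_-=g_p(\lambda,\tau_+)$, and $\sigma_+=\tau_+$ at $\lambda=0$. The function
\[
b(\lambda)=\partial_tg_0(\lambda,0)=g_t(\lambda,0)\,q_1q_2/F
\]
has no zeros on $\overline\Omega$, and $\ind b=-2+2+1=1$.

\emph{Uniqueness.} For small $\delta$ and $p$ we have $|\partial_tg_p/b-1|<1$ on $\Omega\times\{|t|<\delta\}$. By averaging over a segment, the divided difference
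\[
\Delta(\lambda,t,t')=\int_0^1\partial_tg_p\bigl(\lambda,st+(1-s)t'\bigr)\,ds
\]
satisfies the same inequality. So $\Delta\ne0$, and $g_p$ is injective in $t$. Two solutions $\tau_\pm$, $\tau'_\pm$ of the Riemann problem for $g_p$ satisfy
\[
\tau_--\tau_-'=a\,(\tau_+-\tau_+'),\qquad a=\Delta(\lambda,\tau_+,\tau'_+).
\]
Since $|a/b-1|<1$, we have $\ind a=1$. The two solutions coincide by Lemma~\ref{lmL}\,(2).

\emph{Existence.} By the Cauchy estimates, $g_p(\lambda,t)$ is a convergent power series in $(p,t)$ with coefficients in $H$. Hence
\[
\Phi(p,\tau_+,\tau_-)=\tau_--g_p(\lambda,\tau_+)
\]
is a holomorphic map from a neighborhood of $0\in\mathbb C^3\times H_+\times H_-$ to $H$, with $\Phi(0)=0$. Its derivative along $H_+\times H_-$ at $0$ is $(u_+,u_-)\mapsto u_--bu_+$, an isomorphism by Lemma~\ref{lmL}\,(3). The implicit function theorem gives a solution $\tau_\pm\in H_\pm$, holomorphic in $p$ and zero at $p=0$. For small $p$ it satisfies $|\tau_+|<\delta$.

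Thus $\RT(g_p)$ is defined, and \eqref{subst} gives the required germs. Conversely, any two pairs of germs as in the statement are defined on $\overline{D}_\pm$ for a common $\varepsilon$. The corresponding $\tau_+$ tend to $0$ uniformly as $p\to0$, so the two pairs coincide by the uniqueness just proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thR}\,(1)]
By Proposition~\ref{prS}, the germ $w(p)=\sigma_+(0,p)$ is holomorphic and independent of $\varepsilon,\delta$. Differentiate \eqref{jump}:
\[
d\sigma_-=a\,d\sigma_+,\qquad a=g_t(\lambda,\sigma_+(\lambda,p)).
\]
Fix a small $p$. Then $a$ has no zeros in $\Omega$, and $\ind a=-2$. By Lemma~\ref{lmL}\,(2),
\[
\partial_x\sigma_+=a_+P,\qquad\partial_x\sigma_-=a_-\lambda^{-2}P,\qquad\deg P\le2 .
\]
Differentiating \eqref{norm} in $x$ shows that $P(\lambda_1)\ne0$, that $P(\lambda_2)=0$, and that $\lambda^{-2}P$ vanishes at $\lambda_3$. So $P=c\,q_2q_3$ with $c\ne0$, and setting $\lambda=0$ gives $c=w_x$. The same argument, with the same $a_\pm$, applies to $y$ and $z$. Therefore $w$ is non-degenerate, and
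\[
d\sigma_+=a_+\,\omega_\lambda .
\]
So $\omega_\lambda$ is a multiple of an exact form, and is integrable. Identity \eqref{frob} at $\lambda=1$ gives $E(w)=0$.
\end{proof}

\section{Construction of the gluing function}\label{s4}

\begin{lemma}\label{lmF}
Let $K\subset\mathbb P^1$ be compact, and let $\theta_\lambda$ be a family of integrable $1$-forms, holomorphic in $(\lambda,p)$ near $K\times\{0\}$. Let $\gamma(t)$ be a holomorphic curve with $\gamma(0)=0$ and $\theta_\lambda(\gamma'(0))\ne0$ for $\lambda\in K$. Then there is a family $\sigma(\lambda,p)$ of first integrals of $\theta_\lambda$, holomorphic near $K\times\{0\}$, with $\sigma(\lambda,\gamma(t))=t$. For each $\lambda\in K$, every first integral $f$ of $\theta_\lambda$ satisfies
\begin{equation}\label{first}
f(p)=f\bigl(\gamma(\sigma(\lambda,p))\bigr)\quad\text{for small }p.
\end{equation}
\end{lemma}

\begin{proof}
Near each point of $K\times\{0\}$ write $\theta_\lambda=h\,ds$. The map $t\mapsto s(\lambda,\gamma(t))$ has non-zero derivative at $0$. Composing $s$ with its inverse gives $\sigma$ near the chosen point. Any first integral $f$ is a function of $\sigma$, and restriction to $\gamma$ shows that this function is $f\circ\gamma$. This is \eqref{first}. In particular, a first integral with $f(\gamma(t))=t$ equals $\sigma$. So the local functions $\sigma$ agree on overlaps, and finitely many of them cover $K\times\{0\}$.
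\end{proof}

\begin{proof}[Proof of Theorem~\ref{thR}\,(4)]
If $Y'(0)=A\hat w_x(0)/(B\hat w_y(0))$, then by \eqref{lin} the expression in \eqref{trans} is $-(C/B)\,\hat w_x(0)\,q_3$, which has no zeros in $K_+$. For any $Y$, condition \eqref{trans} at $\lambda=\lambda_2$ gives $Y'(0)\ne0$.

Let $\omega_\lambda$ be the form attached to $\hat w$. By \eqref{frob} it is integrable. So is $\lambda^{-2}\omega_\lambda$, which is holomorphic on $K_-$, including $\infty$. Consider the curves
\[
\gamma_+(t)=(t,Y(t),0),\qquad\gamma_-(t)=(0,0,t).
\]
The functions
\begin{align*}
m_+&=\omega_\lambda(\gamma_+'(0))=q_3\bigl(q_2\hat w_x(0)+q_1\hat w_y(0)Y'(0)\bigr),\\
m_-&=\lambda^{-2}\omega_\lambda(\gamma_-'(0))=\lambda^{-2}q_1q_2\,\hat w_z(0)
\end{align*}
are holomorphic and nowhere zero on $K_+$ and $K_-$ respectively. Apply Lemma~\ref{lmF} to $(K_+,\omega_\lambda,\gamma_+)$ and to $(K_-,\lambda^{-2}\omega_\lambda,\gamma_-)$. We obtain first integrals $\sigma_+$ and $\sigma_-$, which vanish at $p=0$.

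Equation \eqref{ode} says that $\omega_\lambda$ vanishes on the curve $x\mapsto(x,Y(x),z(x))$. So $\sigma_-$ is constant on this curve, which joins $\gamma_+(t)$ to $\gamma_-(z(0))$. Hence
\[
g(\lambda,t)=\sigma_-(\lambda,\gamma_+(t)).
\]
Thus $g$ is holomorphic and $g(\lambda,0)=0$. At $p=0$ we have $d\sigma_-=\lambda^{-2}\omega_\lambda/m_-$, so $g_t(\lambda,0)=\lambda^{-2}m_+/m_-$. This has index $-2$, and $g$ is a gluing function.

For $|\lambda|=1$, the function $\sigma_-$ is a first integral of $\omega_\lambda$. So \eqref{first}, applied to $\gamma_+$, gives $\sigma_-=g(\lambda,\sigma_+)$; by the identity theorem this holds near the circle as well. Likewise, $x,y,z,\hat w$ are first integrals at $\lambda=\lambda_1,\lambda_2,\lambda_3,0$ respectively. Using $\gamma_-$ for $z$ and $\gamma_+$ for the other three, we get from \eqref{first}
\begin{gather*}
x=\sigma_+(\lambda_1,p),\qquad y=Y(\sigma_+(\lambda_2,p)),\qquad z=\sigma_-(\lambda_3,p),\\
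\hat w(p)=\psi(\sigma_+(0,p)).
\end{gather*}
So the pair $\sigma_\pm(\lambda,x,Y(y),z)$ satisfies \eqref{jump} and \eqref{norm}, and is the pair of Proposition~\ref{prS}. Therefore $w(x,y,z)=\sigma_+(0,x,Y(y),z)$, and
\[
\hat w(x,Y(y),z)=\psi(w(x,y,z)).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDM} L.~V. Bogdanov, V.~S. Dryuma, and S.~V. Manakov, \emph{Dunajski generalization of the second heavenly equation: dressing method and the hierarchy}, J. Phys. A \textbf{40} (2007), 14383--14393; arXiv:0707.1675.

\bibitem{D} J. Dieudonn\'e, \emph{Foundations of modern analysis}, Academic Press, 1960.

\bibitem{DK} M. Dunajski and W. Kry\'nski, \emph{Einstein--Weyl geometry, dispersionless Hirota equation and Veronese webs}, arXiv:1301.0621.

\bibitem{G} F.~D. Gakhov, \emph{Boundary value problems}, Pergamon Press, 1966.

\bibitem{GSW} P.~G. Grinevich, P.~M. Santini, and D. Wu, \emph{The Cauchy problem for the Pavlov equation}, arXiv:1310.5834.

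\bibitem{KP} B. Kruglikov and A. Panasyuk, \emph{Veronese webs and nonlinear PDEs}, arXiv:1602.07346.

\bibitem{MS} S.~V. Manakov and P.~M. Santini, \emph{On the solutions of the second heavenly and Pavlov equations}, arXiv:0812.3323.

\bibitem{P} R. Penrose, \emph{Nonlinear gravitons and curved twistor theory}, Gen. Relativity Gravitation \textbf{7} (1976), 31--52.

\bibitem{T} K. Takasaki, \emph{An infinite number of hidden variables in hyper-K\"ahler metrics}, J. Math. Phys. \textbf{30} (1989), 1515--1521.

\bibitem{W} D. Wu, \emph{The Cauchy problem for the Pavlov equation with large data}, arXiv:1501.05780.

\bibitem{Z} I. Zakharevich, \emph{Nonlinear wave equation, nonlinear Riemann problem, and the twistor transform of Veronese webs}, arXiv:math-ph/0006001.

\end{thebibliography}

\end{document}
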